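\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\dis}{\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\RCD}{\mathsf{RCD}^*}
\newcommand{\iso}{\mathrm{ISO}(X)}
\newcommand{\isom}{\mathrm{ISO}_{\m}(X)}
\newcommand{\Id}{\mathbb I}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}

\begin{document}
\title{A uniform Myers--Steenrod theorem for $\RCD$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every unit ball of an $\RCD(-1,N)$-space contains $k(N)$ points whose displacement controls that of all measure-preserving isometries, however small, with constants depending only on $N$. Consequently these isometry groups are uniformly doubling at all small scales. We also prove a Remez inequality and strong unique continuation for displacement functions, and show that an isometry is determined by its first-order behavior at any one regular point. No lower volume bound is assumed. The uniform estimates appear to be new even for Riemannian manifolds.
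\end{abstract}
\maketitle

\section{Introduction}

We show that, under a lower Ricci bound, an isometry is controlled by its values at a bounded number of points. The number of points and the constants depend only on the dimension, so the estimate survives arbitrary collapse.

Myers and Steenrod \cite{MS} proved that the isometries of a Riemannian $n$-manifold form a Lie group by embedding them in the space of $(n+1)$-tuples of points. The Lie property was extended to Alexandrov spaces by Fukaya and Yamaguchi \cite{FY}, to Ricci limits by Cheeger, Colding and Naber \cite{CC2,CN}, and to $\RCD$-spaces by Sosa \cite{So} and by Guijarro and Santos-Rodr\'iguez \cite{GS}. These extensions exclude small subgroups in one fixed space. In the $\RCD$ case the geometric input is that a non-trivial isometry fixes only a null set. Pan and Rong \cite{PR} made the absence of small subgroups uniform for non-collapsed Ricci limits. Under collapse this is impossible, as products with tiny circles show. We find that the embedding of Myers and Steenrod, on the other hand, does have a uniform version.

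Let $(X,\dis,\m)$ be an $\RCD(K,N)$-space with $1<N<\infty$ and $\operatorname{supp}\m=X$. We write $\iso$ for its group of isometries and $\isom$ for the subgroup preserving $\m$. A ball $B$ of radius $R$ is \emph{admissible} if $KR^2\geq-1$. The displacement function of an isometry $g$ and its median on $B$ are
\[
\delta_g(x):=\dis(x,gx),\qquad
\|g\|_B:=\min\{a\geq0:\ \m(B\cap\{\delta_g\leq a\})\geq\tfrac12\m(B)\}.
\]
In the following statements $k,C,A,\alpha,\beta$ are positive constants depending only on $N$.

\begin{thm}[Uniform Myers--Steenrod theorem]\label{th:main}
Every admissible ball $B$ of radius $R$ contains points $x_1,\dots,x_k$ such that, for all $g\in\isom$,
\[
\tfrac14\|g\|_B\leq\max_i\dis(x_i,gx_i)\leq C\|g\|_B .
\]
If $g$ moves each $x_i$ by at most $\varepsilon R$, where $\varepsilon\leq1$, then it moves every point of $B$ by at most $C\varepsilon^\beta R$.
\end{thm}

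A net in $B$ would only detect isometries that move points farther than its mesh. Here the same $k$ points work for every $\varepsilon$.

\begin{cor}[Uniform doubling]\label{co:doubling}
The formula $D(g,h):=\max_i\dis(gx_i,hx_i)$ defines a left-invariant metric on $\isom$ that induces the compact-open topology and is comparable to $\|h^{-1}g\|_B$. Every $D$-ball of radius $r\leq R$ is covered by $C$ balls of radius $r/2$.
\end{cor}

The first ingredient is a quantitative form of the fact that fixed point sets are null. It says that displacement functions are distributed like polynomials of bounded degree.

\begin{thm}[Remez inequality]\label{th:remez}
Let $B$ be admissible and $\Id\neq g\in\isom$. Then $\|g\|_B>0$ and, for all $\lambda\geq1$,
\[
\m\big(\{x\in B:\ \delta_g(x)\leq\lambda^{-1}\|g\|_B\ \text{ or }\ \delta_g(x)\geq\lambda\|g\|_B\}\big)\leq C\lambda^{-\alpha}\m(B).
\]
\end{thm}

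\begin{cor}[Strong unique continuation]\label{co:ucp}
Let $B$ be admissible of radius $R$ and $g\in\isom$. For every $x\in B$ and $0<r\leq R$,
\begin{gather}
C^{-1}(r/R)^A\|g\|_B\leq\|g\|_{B_r(x)}\leq C(R/r)^A\|g\|_B,\label{eq:scales}\\
\delta_g(x)\leq C\|g\|_B+CR\,(\|g\|_B/R)^\beta.\label{eq:sup}
\end{gather}
Moreover, if $g\in\iso$ and $\sup_{B_r(x)}\delta_g=o(r^A)$ as $r\to0$ at some point $x$, then $g=\Id$.
\end{cor}

Strong unique continuation fails for harmonic functions on $\RCD$-spaces, by Deng and Zhao \cite{DZ}. Pan and Rong \cite{PR} conjectured that, in a non-collapsed manifold, an isometry with definite displacement on $B_1(x)$ has displacement at least $cr$ on $B_r(x)$. They noted that this fails under collapse. Corollary \ref{co:ucp} gives the bound $cr^A$ without any volume assumption. At regular points of a fixed space, first order is already enough.

\begin{thm}[Determination by $1$-jets]\label{th:jet}
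Let $p\in X$ be any point with a unique, Euclidean tangent cone. If $g,h\in\iso$ satisfy $\dis(gx,hx)=o(\dis(x,p))$ as $x\to p$, then $g=h$.
\end{thm}

The form of these statements is forced by examples.

\begin{prop}\label{pr:examples}
Theorem \ref{th:jet} fails at singular points, and $A(N)\geq\sqrt{N/8}$ for $N>3$. In Theorem \ref{th:remez} the median cannot be replaced by the supremum. Theorems \ref{th:main} and \ref{th:remez} fail for $\mathsf{MCP}$-spaces.
\end{prop}

We do not determine the best $k$ or $\alpha$, and our $k$ comes from a compactness argument. The uniform estimates concern $\isom$. This group equals $\iso$ when $\m$ is a Hausdorff measure. When $X$ is compact, equality can be arranged by changing the measure (Theorem \ref{th:inv}). We leave open whether the estimates hold for $\iso$ in the remaining cases.

Here is the plan of the proof. We smooth the indicator function of $\{\delta_g\leq\rho\}$ to a function $u$. Although $|\nabla u|$ can be of order $1/\rho$, the derivative of $u$ along the gradient of a $g$-invariant function $f$ is bounded by second derivatives of $f$, independently of $\rho$. Taking for $f$ the resolvent of $u$ gives Theorem \ref{th:remez}. Next we show that, around most points, all but boundedly many dyadic scales are covered by boundedly many harmonic charts. This yields a mean value inequality for convex combinations of the functions $u$. Hence they form a uniformly totally bounded family, and finitely many points detect them all.

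The principle that gradient flows with $L^2$-bounded Hessian distort small distances little is due to Colding and Naber \cite{CN} and Kapovitch and Wilking \cite{KW}. It was developed for $\RCD$-spaces in \cite{BS,De,DSZZ}. Lemma \ref{lm:der} is an infinitesimal version of it, and the induction in Proposition \ref{pr:chains} follows the rescaling arguments of \cite{KW}. The step from a mean value inequality to a dimension bound is modeled on Li's trace argument \cite{Li}.

Section \ref{se:pre} collects the tools. Theorem \ref{th:remez} is proved in Section \ref{se:remez} and the mean value inequality in Section \ref{se:mean}. Section \ref{se:proofs} contains the proofs of Theorems \ref{th:main} and \ref{th:jet}, and Section \ref{se:ex} the examples.

\section{Preliminaries}\label{se:pre}

After rescaling we assume $K=-1$, and that the ball $B$ in the statements is $B_1(p)$. The letters $c,C$ denote positive constants that depend only on $N$ and on indicated parameters. Integrals are taken with respect to $\m$, and $\fint$ denotes an average. We write $U^r$ for the open $r$-neighborhood of $U$, and $\dis_x:=\dis(x,\cdot)$. The conditions $\RCD(K,N)$ and $\mathsf{RCD}(K,N)$ are equivalent \cite{CM,LiZ}, and we use results stated for either.

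\subsection{Calculus}
For $r\leq R\leq1000$ we have $\m(B_R(x))\leq C(R/r)^N\m(B_r(x))$, and volume grows at most exponentially. The local Poincar\'e inequalities hold \cite{Ra}, and $\Delta\dis_p\leq C$ weakly outside $B_{1/2}(p)$ \cite{Gi1}. Almost every pair $(x,y)$ is joined by a unique geodesic $\gamma^{xy}:[0,1]\to X$. For $\tau\geq1/2$, the map $y\mapsto\gamma^{xy}_\tau$ pushes $\m|_{B_R(x)}$ to a measure at most $C\m$.

Let $f$ be Lipschitz with bounded Laplacian on $B_{2r}(x)$, where $r\leq500$. Gigli's improved Bochner inequality \cite{Gi2}, tested with the cut-off functions of \cite{MN}, gives
\begin{equation}\label{eq:bochner}
\fint_{B_r(x)}|\Hess f|^2\leq C\fint_{B_{2r}(x)}\big((\Delta f)^2+r^{-2}|\nabla f|^2\big).
\end{equation}
For two such functions, $|\nabla\ip fh|\leq|\Hess f||\nabla h|+|\Hess h||\nabla f|$. If $h$ is harmonic on $B_{4r}(x)$ and $r\leq1$, then Jiang's gradient estimate \cite{Ji} and Moser iteration give, for every $q>0$,
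\begin{equation}\label{eq:grad}
r\,\|\nabla h\|_{L^\infty(B_r(x))}\leq C(q)\Big(\fint_{B_{4r}(x)}|h|^q\Big)^{1/q}.
\end{equation}

The rate at which $\nabla f$ changes the distance between two points is measured by
\[
E_f(x,y):=\big|\ip f{\dis_y}(x)+\ip f{\dis_x}(y)\big| .
\]
The next estimate is essentially known; compare \cite{De}.

\begin{lemma}\label{lm:two}
Let $U$ be a bounded Borel set and $r\leq50$. Let $f$ be Lipschitz with bounded Laplacian near $\overline{U^r}$. Then
\[
\int_U\fint_{B_r(x)}E_f(x,y)^2\,\dis\m(y)\,\dis\m(x)\leq Cr^2\int_{U^r}|\Hess f|^2 .
\]
\end{lemma}
\begin{proof}
After multiplying by a cut-off function, $f\in D(\Delta)\subset H^{2,2}$. By Gigli and Tamanini \cite[Theorems 1.1 and 1.2]{GT}, the usual formulas for the first and second derivatives of $f\circ\gamma$ hold along every optimal geodesic plan with bounded support and bounded densities. Apply this to the contraction of a ball towards $x$ on the time interval $[1/3,1]$, and to the contraction towards $y$ on $[0,2/3]$. For almost every $(x,y)$, writing $\gamma=\gamma^{xy}$, we get
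\[
\dis(x,y)E_f(x,y)=|(f\circ\gamma)'(1)-(f\circ\gamma)'(0)|\leq\dis(x,y)^2\int_0^1|\Hess f|(\gamma_\tau)\,\dis\tau .
\]
Put $h:=|\Hess f|^2\chi_{U^r}$. For $\tau\geq1/2$, contraction and doubling give
\[
\int_X\fint_{B_r(x)}h(\gamma^{xy}_\tau)\,\dis\m(y)\,\dis\m(x)\leq C\int h.
\]
For $\tau\leq1/2$ the same bound follows by exchanging $x$ and $y$. We conclude by the Cauchy--Schwarz inequality in $\tau$.
\end{proof}

\subsection{Splitting maps}
Convergence of spaces means pointed measured Gromov--Hausdorff convergence with normalized measures. The class of $\RCD(-1,N)$-spaces is compact. Each of them has an \emph{essential dimension} $n\leq N$: at almost every point the only tangent cone is $\RR^n$ \cite{MN,BS}. It is zero only for a point.

For a map $\varphi$ into $\RR^n$, let $\Gamma(\varphi)$ be the matrix with entries $\ip{\varphi^a}{\varphi^b}$. The map is \emph{$\varepsilon$-splitting} on $B_r(x)$ if it is harmonic and $C_N$-Lipschitz there, and
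\[
r^2\fint_{B_r(x)}|\Hess\varphi|^2\leq\varepsilon,\qquad\fint_{B_r(x)}|\Gamma(\varphi)-I|\leq\varepsilon .
\]
Here $C_N$ is a fixed dimensional constant, and $n=0$ is allowed.

\begin{thm}[\cite{BPS}, {\cite[Theorem 3.8]{BNS}}]\label{th:split}
Let $(X_i,x_i)$ be $\RCD(-\varepsilon_i,N)$-spaces converging to $Y$, with $\varepsilon_i\to0$.
\begin{enumerate}[(i)]
\item If $Y=\RR^n$, there are maps $\varphi_i$ into $\RR^n$, with $\varphi_i(x_i)=0$, that are $o(1)$-splitting on $B_R(x_i)$ for every fixed $R$.
\item If such maps exist, then $Y=\RR^n\times Z$, and a subsequence of the $\varphi_i$ converges locally uniformly to the projection onto $\RR^n$.
\end{enumerate}
\end{thm}

\subsection{Group actions}
We need two further results.

\begin{thm}[Santos-Rodr\'iguez \cite{Sa}]\label{th:inv}
If $H\leq\iso$ is compact, there is an $H$-invariant measure $\m'$, equivalent to $\m$, such that $(X,\dis,\m')$ is an $\RCD(K,N)$-space.
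\end{thm}

\begin{thm}[Kazhdan \cite{Ka}]\label{th:kazhdan}
Let $T:\mathbb Z\to U(n)$ satisfy $\|T(i+j)-T(i)T(j)\|\leq\varepsilon$ for all $i,j$, with $\varepsilon$ small. Then there is $V\in U(n)$ such that $\|T(j)-V^j\|\leq C\varepsilon$ for all $j$.
\end{thm}

\section{Sublevel sets of the displacement function}\label{se:remez}

Fix smooth functions $\xi,\zeta:[0,\infty)\to[0,1]$ with $\xi=1$ on $[0,1/2]$, $\xi=0$ on $[1,\infty)$, $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. For $g\in\isom$ and $0<\rho\leq10$ define
\[
u_{g,\rho}(x):=\frac{\int\xi(\dis(x,y)/\rho)\,\zeta(\dis(gx,y)/\rho)\,\dis\m(y)}{\int\xi(\dis(x,y)/\rho)\,\dis\m(y)} .
\]
This function takes values in $[0,1]$, is $g$-invariant and is $C/\rho$-Lipschitz. It equals $1$ on $\{\delta_g\leq\rho\}$ and $0$ on $\{\delta_g\geq4\rho\}$. Its gradient therefore vanishes almost everywhere outside
\[
S:=\{\rho<\delta_g<4\rho\}.
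\]

\begin{lemma}\label{lm:der}
Let $u=u_{g,\rho}$ and let $U$ be a bounded Borel set. If $f$ is Lipschitz with bounded Laplacian on $U^{10\rho}$, then
\[
\int_U\ip fu^2\leq C\int_{U^{10\rho}}\big(|\Hess f|^2+(\Delta f)^2\big)+\frac C{\rho^2}\int_{U\cap S}|\nabla(f\circ g-f)|^2 .
\]
\end{lemma}
\begin{proof}
Let $P(x,y)$ be the integrand in the numerator of $u$. Let $Z_x$ and $Z_y$ denote the derivation $\langle\nabla f,\nabla\,\cdot\,\rangle$ in the two variables. Since $g$ preserves $\dis$ and $\m$,
\[
Z_x\big[\dis(gx,y)\big]=\ip f{\dis_y}(gx)+\langle\nabla(f-f\circ g),\nabla(\dis_y\circ g)\rangle(x).
\]
Hence, for almost every $x\in U\cap S$ and $y\in B_\rho(x)$,
\[
|(Z_x+Z_y)P|\leq\frac C\rho\big(E_f(x,y)+E_f(gx,y)+|\nabla(f\circ g-f)|(x)\big).
\]
Integration by parts in $y$ gives
\[
Z_x\int P\,\dis\m(y)=\int(Z_x+Z_y)P\,\dis\m(y)+\int P\,\Delta f\,\dis\m(y).
\]
The denominator of $u$ is treated in the same way, and it is comparable to $\m(B_\rho(x))$. Put
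\[
H(x):=\fint_{B_{5\rho}(x)}\big(\rho^{-1}E_f(x,y)+|\Delta f|(y)\big)\,\dis\m(y).
\]
For $x\in S$ we have $B_\rho(x)\subset B_{5\rho}(gx)$. So the quotient rule yields
\[
|\ip fu|\leq C\big(H+H\circ g+\rho^{-1}|\nabla(f\circ g-f)|\big)\qquad\text{a.e. on }U\cap S .
\]
Both $U\cap S$ and $g(U\cap S)$ lie in $U^{4\rho}$. Now apply Lemma \ref{lm:two} to this set with $r=5\rho$, and use Jensen's inequality and doubling for the term with $\Delta f$.
\end{proof}

Normalize $\m(B_1(p))=1$, and put $w:=e^{-\kappa\dis_p}$ and $\nu:=w\m$. We choose $\kappa=\kappa(N)\geq2$ so large that $\nu(X)\leq C$ and $\Delta\dis_p\leq\kappa-1$ outside $B_{1/2}(p)$. Then every bounded Lipschitz function $f$ satisfies
\begin{equation}\label{eq:poinc}
\int(f-\bar f)^2\,\dis\nu\leq C\int|\nabla f|^2\,\dis\nu,\qquad\bar f:=\fint_{B_2(p)}f .
\end{equation}
Indeed, suppose that $h$ vanishes on $B_1(p)$. Testing the bound on $\Delta\dis_p$ with $h^2w$ gives $\int h^2\,\dis\nu\leq2\int|h||\nabla h|\,\dis\nu$, so $\int h^2\,\dis\nu\leq4\int|\nabla h|^2\,\dis\nu$. Apply this to $h=(f-\bar f)\min\{1,(\dis_p-1)_+\}$ and use the Poincar\'e inequality on $B_2(p)$.

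\begin{prop}\label{pr:slab}
For $g\in\isom$ and $0<\rho\leq10$,
\[
\nu(\{\delta_g\leq\rho\})\;\nu(\{\delta_g\geq4\rho\})\leq C\,\nu(\{\rho<\delta_g<4\rho\}).
\]
\end{prop}
\begin{proof}
Let $u=u_{g,\rho}$ and $f:=\kappa^2\int_0^\infty e^{-\kappa^2\tau}e^{\tau\Delta}u\,\dis\tau$. Then $0\leq f\leq1$ and $-\Delta f=\kappa^2(u-f)$. The function $f$ is Lipschitz by the Bakry--\'Emery estimate. It is $g$-invariant because $u$ is. Put
\[
\mathcal E:=\int\big(\kappa^2(u-f)^2+|\nabla f|^2\big)\,\dis\nu<\infty .
\]
Test the equation with $w(u-f)$, which is allowed because $w$ is integrable. Since $|\nabla w|\leq\kappa w$,
\[
\mathcal E=\int\ip fu\,\dis\nu+\int(u-f)\ip fw\,\dis\m\leq\int_S\ip fu\,\dis\nu+\tfrac12\mathcal E .
\]
Cover $X$ by unit balls with $1$-separated centers. The concentric balls of radius $202$ have bounded overlap, and $w$ varies by a bounded factor on each. Apply Lemma \ref{lm:der}, whose last term vanishes, and then \eqref{eq:bochner}. Summing over the cover gives
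\[
\int\ip fu^2\,\dis\nu\leq C\int\big((\Delta f)^2+|\nabla f|^2\big)\,\dis\nu\leq C\mathcal E .
\]
Thus $\mathcal E\leq C\nu(S)^{1/2}\mathcal E^{1/2}$, that is, $\mathcal E\leq C\nu(S)$. By \eqref{eq:poinc},
\[
\tfrac14\min\big\{\nu(\{u=1\}),\nu(\{u=0\})\big\}\leq\int(u-\bar f)^2\,\dis\nu\leq C\mathcal E\leq C\nu(S).
\]
The claim follows since $\nu(X)\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:remez}]
Let $a=\|g\|_B$. As $\delta_g$ is $2$-Lipschitz, $|\delta_g-a|\leq4$ on $B$. So we may assume $a<8$, and then $\delta_g<12$ on $B$. The sets $\{\delta_g\leq a\}$ and $\{\delta_g\geq a\}$ have $\nu$-measure at least $c$. Proposition \ref{pr:slab} therefore gives $\theta=\theta(N)<1$ such that, for $\rho>0$,
\begin{align*}
\nu(\{\delta_g\leq\rho\})&\leq\theta\,\nu(\{\delta_g\leq4\rho\})&&\text{if }\rho\leq a/4,\\
\nu(\{\delta_g\geq4\rho\})&\leq\theta\,\nu(\{\delta_g\geq\rho\})&&\text{if }a\leq\rho\leq10 .
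\end{align*}
If $a=0$, we can iterate the second inequality from arbitrarily small $\rho$. This gives $\delta_g=0$, so $g=\Id$. If $a>0$, iterating both inequalities proves the theorem with $4^{-\alpha}=\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:ucp}]
Let $g\neq\Id$. The set $B\cap B_r(x)$ contains a ball of radius $r/2$. Its measure is thus at least $cr^N\m(B)$ and at least $c\,\m(B_r(x))$. By Theorem \ref{th:remez} it contains a point where $\delta_g$ is within a factor $Cr^{-N/\alpha}$ of $\|g\|_B$ and within a factor $C$ of $\|g\|_{B_r(x)}$. This is \eqref{eq:scales}, with $A=N/\alpha$.

It follows that $\delta_g(x)\leq Cr^{-A}\|g\|_B+2r$. Taking $\beta=1/(1+A)$ and $r=\min\{1,\|g\|_B^\beta\}$ gives \eqref{eq:sup}.

In the last assertion $g$ fixes $x$, so it lies in a compact group. By Theorem \ref{th:inv} we may assume $g\in\isom$. Then \eqref{eq:scales} forces $\|g\|_{B_1(x)}=0$, and $g=\Id$.
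\end{proof}

\section{A mean value inequality}\label{se:mean}

A collapsed space may look Euclidean, with different dimensions, on several long ranges of scales. We first show that at most points a bounded number of such ranges suffices.

\begin{dfn}
Let $\Lambda\geq1$ and $0\leq t<s\leq1$. The interval $[t,s]$ is \emph{$\Lambda$-flat} at $x$ if there is a harmonic, $2C_N$-Lipschitz map $\varphi:B_{2s}(x)\to\RR^n$, with $0\leq n\leq N$ and $\varphi(x)=0$, such that
\begin{gather}
s^2\fint_{B_r(x)}|\Hess\varphi|^2\leq\Lambda,\qquad\fint_{B_r(x)}|\Gamma(\varphi)-I|\leq\Lambda\frac rs\qquad\text{for }0<r\leq s,\label{eq:F1}\\
|\varphi(y)|\geq\tfrac12\dis(x,y)\qquad\text{whenever }t\leq\dis(x,y)\leq s.\label{eq:F2}
\end{gather}
A \emph{$\Lambda$-chain at $x$ from scale $t_0$} is a list of $J\leq\Lambda$ intervals $[t_j,s_j]$, each $\Lambda$-flat at $x$, with $t_{j-1}/\Lambda\leq s_j\leq t_{j-1}$ for $1\leq j\leq J$ and $t_J=0$. Unless stated otherwise, $t_0=1$.
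\end{dfn}

\begin{prop}\label{pr:chains}
For every $\eta>0$ there is $\Lambda=\Lambda(N,\eta)$ such that all points of $B_2(p)$, outside a set of measure at most $\eta\,\m(B_1(p))$, have a $\Lambda$-chain.
\end{prop}
\begin{proof}
By a covering argument it is enough to treat $B_1(p)$. By compactness it is then enough to prove the case $n=0$ of the following statement.

\smallskip
$(\mathsf I_n)$ \emph{Suppose that $\RCD(-1,N)$-spaces $(X_i,p_i)$ converge to a space $Y$ of essential dimension at least $n$, and let $\eta>0$. Then there is $\Lambda$ such that, for large $i$, all of $B_1(p_i)$ except a fraction $\eta$ of its measure has a $\Lambda$-chain.}
\smallskip

This is vacuous for $n>N$. We assume $(\mathsf I_{n+1})$ and prove $(\mathsf I_n)$, so we may suppose that $Y$ has dimension $n$. It suffices to bound the exceptional fraction by $C\eta$.

\emph{Step 1.} There are $\Lambda'$ and a small $\varepsilon>0$, depending only on $N$ and $\eta$, with the following property. In any $\RCD(-1,N)$-space, let $r\leq\varepsilon$, and let $\varphi$ be a map to $\RR^n$ that is $\varepsilon$-splitting on $B_{r'}(x)$ for all $r'\leq r/\varepsilon$. Suppose that
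\begin{equation}\label{eq:fail}
\text{there is $y$ with }\dis(x,y)=r\text{ and }|\varphi(y)-\varphi(x)|\leq3r/4 .
\end{equation}
Then all of $B_{5r}(x)$ except a fraction $\eta$ has a $\Lambda'$-chain from scale $5r$.

Otherwise take counterexamples with $\varepsilon\to0$ and $\Lambda'\to\infty$, rescaled so that $5r=1$. By Theorem \ref{th:split}(ii) they subconverge to a product $\RR^n\times Z$, and by \eqref{eq:fail} the factor $Z$ is not a point. The limit has essential dimension at least $n+1$, contradicting $(\mathsf I_{n+1})$.

\emph{Step 2.} By Vitali's theorem, finitely many disjoint closed balls centered at regular points cover all but a fraction $\eta$ of the unit ball of $Y$. At the scales of these balls, $Y$ can be taken as close to $\RR^n$ as we like. It is enough to treat each of the corresponding balls $B_\sigma(z)\subset X_i$, where $\sigma\leq1$ does not depend on $i$.

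Theorem \ref{th:split}(i) and the maximal inequality give, for large $i$, a harmonic $C_N$-Lipschitz map $\varphi:B_{5\sigma}(z)\to\RR^n$ and a set $G\subset B_\sigma(z)$ of relative measure at least $1-\eta$, such that
\[
\sigma^2\fint_{B_r(x)}|\Hess\varphi|^2\leq\varepsilon,\qquad\fint_{B_r(x)}|\Gamma(\varphi)-I|\leq\varepsilon\qquad(x\in G,\ r\leq2\sigma).
\]
Let $x\in G$. By the Poincar\'e inequality, the mean oscillation of $\Gamma(\varphi)$ on $B_r(x)$ is at most $Cr/\sigma$ for $r\leq\sigma$. Summing over dyadic scales, we see that its averages converge as $r\to0$ to a matrix $\Gamma_x$, with
\[
|\Gamma_x-I|\leq\varepsilon,\qquad\fint_{B_r(x)}|\Gamma(\varphi)-\Gamma_x|\leq Cr/\sigma.
\]
Put $s:=\varepsilon\sigma$. Let $t(x)$ be the largest $r\in[0,s]$ satisfying \eqref{eq:fail}. The map $\Gamma_x^{-1/2}(\varphi-\varphi(x))$ shows that $[t,s]$ is $C$-flat at $x$ whenever $t(x)<t<s$. If $t(x)=0$, it shows that $[0,s]$ is $C$-flat, and this interval is already a chain.

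For the other points, choose $x_l\in G$ such that the balls $B_{t(x_l)}(x_l)$ are disjoint and every $x\in G$ with $t(x)>0$ lies in some $B_{5t(x_l)}(x_l)$ with $t(x)\leq2t(x_l)$. Step 1 applies to each of these balls. The exceptional sets have total measure at most
\[
\eta\sum_l\m(B_{5t(x_l)}(x_l))\leq C\eta\,\m(B_\sigma(z)).
\]
Every remaining $x$ has a $\Lambda'$-chain from scale $5t(x_l)$. If $5t(x_l)<s$, we put the flat interval $[5t(x_l),s]$ in front of it. In either case we obtain a $\Lambda$-chain from scale $1$, with $\Lambda$ depending only on $N$, $\Lambda'$ and $s$.
\end{proof}

We now compare averages within a flat interval. Fix a smooth radial function $b:\RR^n\to[0,1]$, equal to $1$ on the ball of radius $1/2$ and supported in the unit ball. Given $\varphi$, put $b_r:=r^{-n}b(\varphi/r)$ on $B_s(x)$ and $b_r:=0$ elsewhere. Define $\langle u\rangle_r:=\int ub_r/\int b_r$.

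\begin{lemma}\label{lm:step}
Let $\varphi:B_{2s}(x)\to\RR^n$ be harmonic and $2C_N$-Lipschitz, with $\varphi(x)=0$ and \eqref{eq:F2}. Let $u:X\to[0,1]$ be Lipschitz. For $r>0$ with $t\leq r\leq s/40$,
\begin{gather}
c\fint_{B_{cr}(x)}u\leq\langle u\rangle_r\leq C\fint_{B_{3r}(x)}u,\label{eq:comp}\\
|\langle u\rangle_r-\langle u\rangle_{r/2}|\leq C\fint_{B_{3r}(x)}\big(|\Gamma(\varphi)-I|+r|\ip\varphi u|\big).\label{eq:step}
\end{gather}
\end{lemma}
\begin{proof}
Within $B_s(x)$, the set $\{|\varphi|\leq r\}$ lies in the closed ball of radius $2r$, and $\{|\varphi|\leq r/2\}$ contains $B_{cr}(x)$. Thus $\int b_r$ is comparable to $r^{-n}\m(B_{3r}(x))$, and \eqref{eq:comp} follows.

For $n=0$ we have $b_r=b_{r/2}$, so let $n\geq1$. The radial function $b-2^nb(2\,\cdot)$ has integral zero. It is therefore the Laplacian of a smooth radial function $F$ supported in the closed unit ball. The function $f:=r^{2-n}F(\varphi/r)$ has compact support in $B_s(x)$. Since $\varphi$ is harmonic,
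\[
\Delta f=r^{-n}\sum_{i,j}\partial_i\partial_jF(\varphi/r)\,\Gamma(\varphi)^{ij}=b_r-b_{r/2}+O\big(r^{-n}|\Gamma(\varphi)-I|\,\chi_{B_{3r}(x)}\big).
\]
From $\int u\,\Delta f=-\int\ip fu$ we obtain
\[
\Big|\int u\,(b_r-b_{r/2})\Big|\leq Cr^{-n}\int_{B_{3r}(x)}\big(|\Gamma(\varphi)-I|+r|\ip\varphi u|\big).
\]
Applying this to $u$ and to the constant $1$ gives \eqref{eq:step}.
\end{proof}

Put $\gamma:=1/(N+1)$. We call a Lipschitz function $u$ \emph{$L$-tame} on a flat interval $[t,s]$ at $x$, with map $\varphi$, if
\begin{equation}\label{eq:tame}
r\fint_{B_r(x)}|\ip\varphi u|\leq L\,(r/s)^\gamma\qquad\text{for }0<r\leq s/11 .
\end{equation}
This condition is preserved by convex combinations and by passing to $-u$, $1-u$ or $|u|$.

\begin{prop}[Mean value inequality]\label{pr:mean}
Let $u:X\to[0,1]$ be $L$-tame on a $\Lambda$-flat interval $[t,s]$ at $x$. For every $\varepsilon>0$,
\begin{equation}\label{eq:mean1}
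\fint_{B_t(x)}u\leq C(\varepsilon,\Lambda,L)\fint_{B_s(x)}u+\varepsilon,
\end{equation}
where the left side means $u(x)$ if $t=0$. If $u$ is $L$-tame on every interval of a $\Lambda$-chain at $x$, then
\begin{equation}\label{eq:mean2}
u(x)\leq C(\varepsilon,\Lambda,L)\fint_{B_1(x)}u+\varepsilon .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:F1} and \eqref{eq:tame}, the right side of \eqref{eq:step} is at most $C(\Lambda+L)(r/s)^\gamma$. Let $0<\theta<1/40$, and let $c\leq1$ be the constant in \eqref{eq:comp}. If $t\geq c\theta s$, then \eqref{eq:mean1} follows from doubling, with a constant depending on $\theta$. If $0<t<c\theta s$, sum \eqref{eq:step} over the dyadic multiples of $t/c$, up to some $r\in[\theta s/2,\theta s]$. This gives
\[
\fint_{B_t(x)}u\leq C\langle u\rangle_r+C(\Lambda+L)\theta^\gamma\leq C(\theta)\fint_{B_s(x)}u+C(\Lambda+L)\theta^\gamma .
\]
Choosing $\theta$ small proves \eqref{eq:mean1}. The case $t=0$ follows by continuity of $u$.

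Along a chain, doubling gives $\fint_{B_{s_j}(x)}u\leq C(\Lambda)\fint_{B_{t_{j-1}}(x)}u$. Apply \eqref{eq:mean1} for $j=J,J-1,\dots,1$, choosing each error smaller than $\varepsilon/\Lambda$ divided by the product of the constants already used. This proves \eqref{eq:mean2}.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:jet}}\label{se:proofs}

We first check that the functions of Section \ref{se:remez} are tame, with a constant independent of $\rho$.

\begin{lemma}\label{lm:tame}
Let $[t,s]$ be $\Lambda$-flat at $x$. If $g\in\isom$, $0<\rho\leq10$, $L\geq1$ and $\|g\|_{B_s(x)}\leq L\rho$, then $u_{g,\rho}$ is $C(\Lambda,L)$-tame on $[t,s]$.
\end{lemma}
\begin{proof}
Let $u=u_{g,\rho}$, and denote the left side of \eqref{eq:tame} by $Q(r)$. We always have $Q(r)\leq Cr/\rho$. This settles the case $\rho\geq cs/L$, so assume $\rho<cs/L$. For small $c$ we then have $\rho\leq s/11$ and, by \eqref{eq:sup}, $\delta_g\leq s$ on $B_s(x)$.

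The map $\varphi\circ g-\varphi$ is thus harmonic on $B_s(x)$, and its norm is at most $C\delta_g$. Theorem \ref{th:remez} gives $(\fint_{B_s(x)}\delta_g^q)^{1/q}\leq CL\rho$ for $q=\alpha/2$. By \eqref{eq:grad},
\[
|\nabla(\varphi\circ g-\varphi)|\leq CL\rho/s\qquad\text{on }B_{s/4}(x).
\]
Apply Lemma \ref{lm:der} to the components of $\varphi$, with $U=B_{\max\{r,\rho\}}(x)$. By \eqref{eq:F1} we get $\fint_U|\ip\varphi u|\leq C(\Lambda,L)/s$. For $r\geq\rho$ this proves the claim. For $r<\rho$ it gives $Q(r)\leq C(\Lambda,L)(\rho/r)^Nr/s$. Combining this with the first bound,
\[
Q(r)^{N+1}\leq C(\Lambda,L)\,(r/\rho)^N(\rho/r)^N\,r/s=C(\Lambda,L)\,r/s .\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:upper}
Let $x\in B_2(p)$ have a $\Lambda$-chain. For all $g\in\isom$, the numbers $\delta_g(x)$ and $\|g\|_{B_{s_j}(x)}$, $1\leq j\leq J$, are at most $C(\Lambda)\|g\|_B$.
\end{lemma}
\begin{proof}
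Let $g\neq\Id$. Write $a(r):=\|g\|_{B_r(x)}$ and $a(0):=\delta_g(x)$. By \eqref{eq:scales}, used twice, $a(1)\leq C\|g\|_B$. Also by \eqref{eq:scales}, $a(s_j)\leq C(\Lambda)a(t_{j-1})$. It remains to prove $a(t)\leq C(\Lambda)a(s)$ for a flat interval $[t,s]$.

Put $\rho:=\lambda a(s)$, with $\lambda\geq1$ to be chosen. If $\rho\geq s$, then $a(t)\leq a(s)+4s\leq5\rho$. Otherwise $v:=1-u_{g,\rho}$ is $C(\Lambda)$-tame by Lemma \ref{lm:tame} with $L=1$. Theorem \ref{th:remez} gives $\fint_{B_s(x)}v\leq C\lambda^{-\alpha}$. By \eqref{eq:mean1} with $\varepsilon=1/4$, we have $\fint_{B_t(x)}v<1/2$ for a suitable $\lambda=\lambda(N,\Lambda)$. Since $v=1$ on $\{\delta_g\geq4\rho\}$, it follows that $a(t)\leq4\rho$.
\end{proof}

For $g\in\isom$ with $0<\|g\|_B\leq8$ put $v_g:=1-u_{g,\|g\|_B/4}$. Let $\mathcal U$ be the convex hull of all the functions $\pm v_g$. Let $x\in B_2(p)$ have a $\Lambda$-chain. By the last two lemmas, $|u|$ is $C(\Lambda)$-tame on its intervals for every $u\in\mathcal U$. Hence \eqref{eq:mean2} gives
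\begin{equation}\label{eq:key}
|u(x)|\leq C(\varepsilon,\Lambda)\Big(\fint_{B_1(x)}u^2\Big)^{1/2}+\varepsilon\qquad\text{for all }u\in\mathcal U\text{ and }\varepsilon>0 .
\end{equation}

\begin{lemma}\label{lm:entropy}
Let $0<\theta<1$. A subset of $\mathcal U$ that is $\theta$-separated in the norm $\|u\|_2:=(\fint_{B_2(p)}u^2)^{1/2}$ has at most $C(\theta)$ elements.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_M$ be $\theta$-separated. Give $\RR^M$ the inner product $a\cdot a':=M^{-1}\sum_ia_ia_i'$, and put $\mathbf u:=(u_1,\dots,u_M)$, so that $|\mathbf u|\leq1$. The quadratic form
\[
q(a):=\fint_{B_3(p)}(a\cdot\mathbf u)^2
\]
has trace at most $1$. Given an integer $d$, let $W$ be spanned by eigenvectors for its $d$ largest eigenvalues, with $W=\RR^M$ if $M\leq d$. Let $\pi$ be the orthogonal projection onto $W$. Then $q(a)\leq|a|^2/d$ for $a\perp W$.

Let $\Lambda=\Lambda(N,\eta)$ be given by Proposition \ref{pr:chains}, and let $x\in B_2(p)$ have a $\Lambda$-chain. Put $a:=\mathbf u(x)-\pi\mathbf u(x)$. Since $M^{-1}\sum_i|a_i|\leq|a|\leq1$, the function $a\cdot\mathbf u$ belongs to $\mathcal U$. Its value at $x$ is $|a|^2$. By \eqref{eq:key}, $|a|^2\leq C(\varepsilon,\Lambda)d^{-1/2}+\varepsilon$. Averaging over $x$,
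\[
\frac1M\sum_i\|u_i-(\pi\mathbf u)_i\|_2^2=\fint_{B_2(p)}|\mathbf u-\pi\mathbf u|^2\leq C(\varepsilon,\Lambda)d^{-1/2}+\varepsilon+\eta .
\]
Choose $\varepsilon$ and $\eta$, and then $d$, so that the right side is at most $\theta^2/32$. Then $\|u_i-(\pi\mathbf u)_i\|_2\leq\theta/4$ for at least half of the indices. The corresponding functions $(\pi\mathbf u)_i$ are $\theta/2$-separated, have norm at most $2$, and lie in a space of dimension at most $d$. Hence $M\leq2(C/\theta)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:chains} there is a set $\Omega\subset B$, with $\m(\Omega)\geq\frac34\m(B)$, whose points have $\Lambda$-chains for some $\Lambda=\Lambda(N)$. Applying \eqref{eq:key} to $(u-u')/2$, we find $\theta=\theta(N)$ such that
\[
u,u'\in\mathcal U,\quad\|u-u'\|_2\leq\theta\qquad\Longrightarrow\qquad|u-u'|\leq1/4\ \text{ on }\Omega .
\]
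By Lemma \ref{lm:entropy}, $\mathcal U$ has a $\theta$-net $u_1,\dots,u_M$ with $M\leq C$. Partition $\Omega$ into at most $8^M$ non-empty sets on which every $u_j$ oscillates by at most $1/4$. Choose one point $x_i$ in each set, and repeat points if needed to make their number depend only on $N$. Every $u\in\mathcal U$ oscillates by at most $3/4$ on each set.

The upper bound in the theorem follows from Lemma \ref{lm:upper}. For the lower bound let $g\neq\Id$. If $\|g\|_B>8$, then $\delta_g\geq\|g\|_B/2$ on all of $B$. Otherwise, the set $\{\delta_g\geq\|g\|_B\}$ fills at least half of $B$, so it contains a point $x\in\Omega$. There $v_g(x)=1$. The point $x_i$ in the same set of the partition satisfies $v_g(x_i)\geq1/4$. Since $v_g$ vanishes on $\{\delta_g\leq\|g\|_B/4\}$, we get $\delta_g(x_i)>\|g\|_B/4$.

The last assertion now follows from \eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:doubling}]
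By Theorems \ref{th:main} and \ref{th:remez}, $D$ is a metric comparable to $\|h^{-1}g\|_B$. Applying \eqref{eq:scales} along chains of unit balls, and then \eqref{eq:sup}, shows that $D$-convergence is locally uniform convergence. The map $g\mapsto(gx_1,\dots,gx_k)$ embeds $(\isom,D)$ isometrically in $X^k$ with the maximum metric. This space is doubling at scales at most $1$, with a constant depending only on $N$, and hence so are its subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:jet}]
We may assume that $h=\Id$ and that $X$ is not a point. Then $gp=p$, so the closure $H$ of $\langle g\rangle$ is compact. By Theorem \ref{th:inv} we may assume that $H$ preserves $\m$. Let $\RR^n$ be the tangent cone at $p$. By the splitting theorem, every tangent measure on it is a multiple of Lebesgue measure. All limits below are as $r\to0$.

\emph{Step 1. The whole group $H$ moves the points of $B_r(p)$ by $o(r)$.}

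Choose pointed $o(r)$-approximations $\psi_r$ from $B_r(p)$ to the Euclidean ball of radius $r$. Each $g^j$ is an isometry of $B_r(p)$ fixing $p$. So there are $T_r(j)\in O(n)$ with
\[
|\psi_r\circ g^j-T_r(j)\psi_r|=o(r),
\]
uniformly in $j\in\mathbb Z$. Then $T_r$ is multiplicative up to a uniform error $o(1)$. Theorem \ref{th:kazhdan} gives $V_r\in U(n)$ with $\sup_j\|T_r(j)-V_r^j\|=o(1)$.

For $r/2\leq r'\leq r$, the maps $\psi_r$ and $\psi_{r'}$ agree on $B_{r'}(p)$ up to an orthogonal map and an error $o(r)$. After a conjugation, $\sup_j\|V_r^j-V_{r'}^j\|\leq1/2$ for small $r$. A limit of averages of the matrices $V_r^jV_{r'}^{-j}$ is then invertible and intertwines $V_r$ and $V_{r'}$. So the spectrum of $V_r$ is constant for small $r$. By hypothesis $T_r(1)\to I$. Therefore $V_r=I$ for small $r$, which proves the claim.

\emph{Step 2. If $g\neq\Id$, then $a(r):=\|g\|_{B_r(p)}$ decays too slowly.}

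By Theorem \ref{th:split} there are $o(1)$-splitting maps $\varphi_0$ on $B_{1000r}(p)$, vanishing at $p$, with $\big||\varphi_0|-\dis_p\big|=o(r)$. Let $\varphi$ be the average of $\varphi_0$ over $H$. It is harmonic, $C_N$-Lipschitz and $g$-invariant. By Step 1, $|\varphi-\varphi_0|=o(r)$. By \eqref{eq:grad} and \eqref{eq:bochner}, $\varphi$ is $o(1)$-splitting on $B_{80r}(p)$.

Fix $\lambda\geq1$ and an integer $l\geq1$. Put $\rho:=a(3r)/(4\lambda)$, so that $0<\rho=o(r)$, and let $u:=u_{g,\rho}$. Since $\varphi\circ g=\varphi$, Lemma \ref{lm:der} gives
\[
r\fint_{B_{3r}(p)}|\ip\varphi u|=o(1).
\]
For small $r$, Lemma \ref{lm:step} applies with $s=40r$ and $t=2^{-l}r$. Using it $l$ times, we get $\langle u\rangle_{2^{-l}r}=\langle u\rangle_r+o(1)$. By \eqref{eq:comp} and Theorem \ref{th:remez},
\[
\fint_{B_{c2^{-l}r}(p)}u\leq C\fint_{B_{3r}(p)}u+o(1)\leq C\lambda^{-\alpha}+o(1),
\]
where $c$ and $C$ do not depend on $l$. Choose $\lambda$ with $C\lambda^{-\alpha}\leq1/4$, and then $l$ with $\theta:=c2^{-l}/3<1/(4\lambda)$. Since $u=1$ on $\{\delta_g\leq\rho\}$, we obtain $a(3\theta r)\geq\rho$ for all small $r$.

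Thus $a(\theta^jr)\geq(4\lambda)^{-j}a(r)$ for a fixed small $r$ and all $j$, and $a(r)>0$. But $gp=p$ gives $a(\theta^jr)\leq2\theta^jr$. This is a contradiction for large $j$.
\end{proof}

\section{Spaces showing the limits of the estimates}\label{se:ex}

Three known constructions prove Proposition \ref{pr:examples}.

\begin{example}[The horn; compare \cite{CC1,PR}]
Let $q>1$, $M=4q(q-1)$ and $N=3+2M$. Give $(0,1]\times S^2$ the metric $\dis r^2+\varepsilon^2r^{2q}g_{S^2}$ and the measure $r^M\mathrm{vol}$. The eigenvalues of its $N$-Bakry--\'Emery tensor, in the radial and spherical directions, are
\[
\frac{M/2-2q(q-1)}{r^2}=0\qquad\text{and}\qquad\frac1{\varepsilon^2r^{2q}}-\frac{q(2q-1+M)}{r^2}.
\]
The second is non-negative for small $\varepsilon$. The boundary $\{r=1\}$ is convex, and if $\pi\varepsilon<2$ no geodesic passes through the tip. So the completion is an $\RCD(0,N)$-space. Rotations of $S^2$ fix the tip and have displacement at most $\pi\varepsilon r^q$. Hence Theorem \ref{th:jet} fails at the tip, and \eqref{eq:scales} forces $A\geq q\geq\sqrt{N/8}$.
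\end{example}

\begin{example}[The Grushin half-plane]
The completion of $(0,\infty)\times\RR$ with the metric $\dis r^2+r^{-2q}\dis v^2$, weighted by a suitable power of $r$, is an $\RCD(0,N)$-space for large $N=N(q)$ \cite{PW,DHPW}. Let $g_\tau$ be the translation $v\mapsto v+\tau$, and let $B$ be a unit ball centered on $\{r=0\}$. Since $\delta_{g_\tau}\leq\tau r^{-q}$, we have $\|g_\tau\|_B=O(\tau)$. The dilations $(r,v)\mapsto(\lambda r,\lambda^{1+q}v)$ show that on $\{r=0\}$ the displacement is a positive multiple of $\tau^{1/(1+q)}$. So the supremum and the median are not comparable, and \eqref{eq:sup} requires $\beta\leq1/(1+q)$.
\end{example}

\begin{example}[The necklace]
Sosa \cite{So} constructed a compact $\mathsf{MCP}(2,3)$-space containing infinitely many disjoint diamonds, each of which can be reflected on its own. Any finite set is fixed by one of these reflections, and the reflection of a small diamond has median displacement zero. So Theorems \ref{th:main} and \ref{th:remez} fail for this space.
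\end{example}

\end{document}
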